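\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.33in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\tp}{top}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\IA}{\mathcal{I}_n^{\mathrm{Arc}}}

\title[Wronskians and the arcs of a double point]{Wronskians and the arcs of a double point:\\ a proof by induction on the last variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The arc scheme of a double point is defined by infinitely many quadrics in infinitely many variables.
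Ait El Manssour and Pogudin proved that the Macaulay inverse system of this ideal is the linear span of the Wronskians of these variables.

We give a one-page proof of their theorem which uses only partial derivatives and the cofactor expansion of a determinant.
It shows that the Wronskians are a basis and computes the coordinates of any element in this basis.
We also deduce their formula for the Poincar\'e-type series directly, without the Schmidt--Kolchin conjecture.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the equations of the arcs of a double point.
Let $k$ be a field of characteristic zero.
The double point in affine $n$-space is given by the ideal
\[
\mathcal{I}_n=\langle x_1,\ldots,x_n\rangle^2\subset k[x_1,\ldots,x_n].
\]
An arc on it is a tuple of series $x_i(t)=\sum_{a\geqslant 0}x_i^{(a)}t^a$ such that $x_i(t)x_j(t)=0$ for all $i,j$.
Expanding these products in $t$ gives an ideal $\IA$ in the variables $x_i^{(a)}$.
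For $n=1$, its study goes back to Levi's work in differential algebra~\cite{Levi}, and its Hilbert series leads to the Rogers--Ramanujan identities~\cite{BMS}.
For general $n$, the same relations occur in representations of affine Lie algebras~\cite{Primc}.

If the generators of $\IA$ are read as differential operators with constant coefficients, then their common polynomial solutions form the \emph{inverse system} of $\IA$.
Ait El Manssour and Pogudin~\cite{AP} discovered that this space is spanned by the Wronskians of the finite sets of variables $x_i^{(a)}$.
The difficult part is to show that there are no other solutions.
They prove that a homogeneous solution vanishes on short sums of exponentials.
They extend this to quasi-polynomials by the cyclic vector theorem, a limit over $\mathbb{C}$, and a change of the ground field.
They conclude with the Nullstellensatz and Eisenbud's theorem that the maximal minors of a $1$-generic matrix generate a prime ideal (see~\cite{Eisenbud}).
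This is the only earlier proof that we know.

We replace all of these steps by a single induction, which rests on the following observation.
\begin{quote}
\emph{The derivative of a solution with respect to its last variable involves neither that variable nor the $n$ variables before it. This gap is exactly the room needed to add one more column to a Wronskian.}
\end{quote}

The gap itself is familiar.
It is the difference condition in the monomial bases of~\cite{Levi,BMS} for $n=1$ and of Primc~\cite{Primc} for general $n$.
It also describes the diagonals of the maximal minors of Hankel and extended Hankel matrices in the work of Conca~\cite{Conca} and Nam~\cite{Nam}, from which one can read off the linear independence of the Wronskians.
Our induction has the shape of the Rogers--Ramanujan exact sequences of~\cite{CLM,Kawasetsu}.
The contribution of this note is to run such a recursion on the inverse system itself, where a corner cofactor supplies the inductive step.
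For the easy inclusion, that Wronskians are solutions, we keep the idea of~\cite{AP}.
No result of the cited papers is assumed.

In~\cite{AP}, the theorem is applied to show that the truncation of the arc algebra at order $h$ has dimension $(n+1)^{h+1}$; the case $n=1$ was known from~\cite{APfat}.
That deduction quotes Etesse's solution of the Schmidt--Kolchin conjecture~\cite{Etesse} (see also~\cite{Etesse2}).
We include a direct count, so that both main results of~\cite{AP} receive self-contained proofs.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:main} states the two theorems.
Section~\ref{sec:proof} proves the theorem on Wronskians.
Sections~\ref{sec:trunc} and~\ref{sec:series} are needed only for the dimension formula.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}[Formal derivatives]
Let $\bx^{(\infty)}$ be the set of independent variables $x_i^{(a)}$ with $1\leqslant i\leqslant n$ and $a\geqslant 0$, and let $\bx^{(\leqslant h)}$ be its subset given by $a\leqslant h$.
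We write $R=k[\bx^{(\infty)}]$ and $R_h=k[\bx^{(\leqslant h)}]$.
\end{notation}

\begin{definition}[Arcs of a double point]
The ideal $\IA\subset R$ is generated by the coefficients of the series $x_i(t)x_j(t)$, that is, by the quadrics
\begin{equation}\label{eq:gens}
g_{i,j,\ell}=\sum_{a+b=\ell}x_i^{(a)}x_j^{(b)},\qquad 1\leqslant i,j\leqslant n,\quad \ell\geqslant 0.
\end{equation}
\end{definition}

\begin{definition}[Inverse system]
For $f,P\in R$, we obtain $f\bullet P$ by replacing each variable in $f$ with the corresponding partial derivative and applying the resulting operator to $P$.
Let $(f\mid P)$ be the constant term of $f\bullet P$.
The \emph{inverse system} of an ideal $I\subset R$ is
\[
I^\perp=\{P\in R : (P\mid f)=0\text{ for all }f\in I\}.
\]
\end{definition}

Distinct monomials are orthogonal for this pairing, and $(M\mid M)$ is a positive integer for each monomial $M$.
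So the pairing is symmetric and nondegenerate.
Since $(qg\mid P)=(q\mid g\bullet P)$ for all $q,g,P\in R$, we get the usual description
\begin{equation}\label{eq:pde}
(\IA)^\perp=\{P\in R : g_{i,j,\ell}\bullet P=0\text{ for all }i,j,\ell\}.
\end{equation}
In particular, $(\IA)^\perp$ is closed under partial derivatives.

\begin{notation}[Wronskians]
For a tuple of variables, we set
\[
\Wr\bigl(x_{i_1}^{(a_1)},\ldots,x_{i_d}^{(a_d)}\bigr)=\det\bigl(x_{i_c}^{(a_c+p-1)}\bigr)_{1\leqslant p,c\leqslant d},
\]
where $p$ numbers the rows and $c$ the columns.
For a finite set $S\subset\bx^{(\infty)}$, this defines $\Wr(S)$ up to sign.
By convention, $\Wr(\varnothing)=1$.
\end{notation}

\section{Main results}\label{sec:main}

The first theorem is~\cite[Theorem~3.1]{AP}, with linear independence added.

\begin{theorem}\label{thm:main}
Let $n\geqslant 1$. The Wronskians $\Wr(S)$ of the finite sets $S\subset\bx^{(\infty)}$ form a basis of $(\IA)^\perp$.
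\end{theorem}

The proof is a procedure for expanding a solution in Wronskians.

\begin{example}
Let $n=1$ and $P=xx^{(4)}-(x'')^2$, which satisfies the equations in~\eqref{eq:pde}.
The last variable of $P$ is $x^{(4)}$, and $\partial P/\partial x^{(4)}=x=\Wr(x)$.
We enlarge this Wronskian so that $x^{(4)}$ appears in the lower right corner, and subtract:
\[
P-\begin{vmatrix}x&x^{(3)}\\ x'&x^{(4)}\end{vmatrix}=x'x^{(3)}-(x'')^2.
\]
The variable $x^{(4)}$ has disappeared.
The same step applied to $x^{(3)}$ leaves zero, and so $P=\Wr(x,x^{(3)})+\Wr(x',x'')$.
\end{example}

The second theorem is~\cite[Theorem~3.3]{AP}.

\begin{theorem}\label{thm:dim}
For all $n\geqslant 1$ and $h\geqslant 0$, the algebra $R_h/(\IA\cap R_h)$ has dimension $(n+1)^{h+1}$. Equivalently,
\[
\sum_{h\geqslant 0}\dim\bigl(R_h/(\IA\cap R_h)\bigr)\,t^h=\frac{n+1}{1-(n+1)t}.
\]
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

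We start with the easy inclusion. The argument condenses that of~\cite[Lemma~4.1 and Proposition~4.6]{AP}.

\begin{lemma}\label{lem:easy}
Each $\Wr(S)$ lies in $(\IA)^\perp$.
\end{lemma}

\begin{proof}
Consider the $k[t]$-linear derivations $D_i=\sum_{a\geqslant 0}t^a\,\partial/\partial x_i^{(a)}$ of $R[t]$.
For $P\in R$ we have $D_iD_jP=\sum_\ell t^\ell\,(g_{i,j,\ell}\bullet P)$, so we must show that $D_iD_j\Wr(S)=0$.
Each $D_i$ sends every column of the Wronskian matrix to a $k[t]$-multiple of $v=(1,t,\ldots,t^{|S|-1})^{\mathsf T}$, and sends such multiples to zero.
Differentiating column by column, we write $D_iD_j\Wr(S)$ as a sum of determinants, each having a zero column or two columns that are multiples of $v$.
All of them vanish.
\end{proof}

\begin{notation}
We list the variables as $x_1,\ldots,x_n,x_1',\ldots,x_n',\ldots$ and rename them $y_1,y_2,\ldots$, so that $y_{i+an}=x_i^{(a)}$.
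We put $\partial_m=\partial/\partial y_m$ and
\[
V_m=(\IA)^\perp\cap k[y_1,\ldots,y_m],\qquad\text{with }V_m=k\text{ for }m\leqslant 0.
\]
\end{notation}

\begin{lemma}\label{lem:gap}
If $m\geqslant 1$ and $P\in V_m$, then $\partial_mP\in V_{m-n-1}$.
\end{lemma}

\begin{proof}
We know that $\partial_mP\in V_m$, so it suffices to show that $\partial_s\partial_mP=0$ for every positive $s$ with $m-n\leqslant s\leqslant m$.
The generator~\eqref{eq:gens} containing $y_sy_m$ is
\[
g=\sum_q y_{s+qn}\,y_{m-qn},
\]
where $q$ runs over the integers for which both indices are positive.
If $q<0$, the second index exceeds $m$.
If $q>0$, the first index exceeds $m$, unless $q=1$ and $s=m-n$, in which case the term is again $y_sy_m$.
Since $P$ involves no variable of index above $m$, we get $0=g\bullet P=c\,\partial_s\partial_mP$ with $c\in\{1,2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
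For $S=\{y_{s_1},\ldots,y_{s_d}\}$ with $s_1<\dots<s_d$, we order the columns so that
\[
\Wr(S)=\begin{vmatrix}
y_{s_1}&\cdots&y_{s_d}\\
y_{s_1+n}&\cdots&y_{s_d+n}\\
\vdots&&\vdots\\
y_{s_1+(d-1)n}&\cdots&y_{s_d+(d-1)n}
\end{vmatrix}.
\]
The largest index in this matrix is $\tp(S):=s_d+(d-1)n$, and it occurs only in the lower right corner.
Put $\tp(\varnothing)=-\infty$.
By Lemma~\ref{lem:easy}, the Wronskians with $\tp(S)\leqslant m$ lie in $V_m$.
We show by induction on $m$ that they form a basis of $V_m$.
This proves the theorem, because $(\IA)^\perp$ is the union of the $V_m$.

For $m\leqslant 0$, the claim says that $\Wr(\varnothing)=1$ is a basis of $k$.
Let $m\geqslant 1$.
For nonempty $S$, the condition $\tp(S)\leqslant m-n-1$ means that $s_d<m-dn$.
Hence
\[
S\longmapsto S^+:=S\cup\{y_{m-n|S|}\}
\]
is a bijection from the sets with $\tp\leqslant m-n-1$ onto the sets with $\tp=m$.
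The corner entry of the matrix of $S^+$ is $y_m$, and its cofactor is $\Wr(S)$. Thus
\begin{equation}\label{eq:corner}
\partial_m\Wr(S^+)=\Wr(S).
\end{equation}

\emph{Spanning.} Let $P\in V_m$.
By Lemma~\ref{lem:gap} and the induction hypothesis, $\partial_mP=\sum c_S\Wr(S)$ with $c_S\in k$ and $\tp(S)\leqslant m-n-1$.
By~\eqref{eq:corner}, the element $P-\sum c_S\Wr(S^+)$ of $V_m$ is killed by $\partial_m$.
So it lies in $V_{m-1}$, where the induction hypothesis applies again.

\emph{Independence.} Apply $\partial_m$ to a linear relation among the Wronskians with $\tp\leqslant m$.
By~\eqref{eq:corner} and the hypothesis for $m-n-1$, those with $\tp=m$ have coefficient zero.
By the hypothesis for $m-1$, so do the others.
\end{proof}

\begin{remark}
The proof gives an exact sequence
\[
0\longrightarrow V_{m-1}\longrightarrow V_m\xrightarrow{\ \partial_m\ }V_{m-n-1}\longrightarrow 0\qquad(m\geqslant 1).
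\]
For $n=1$, the dimensions of $V_1,V_2,\ldots$ are therefore the Fibonacci numbers $2,3,5,8,\ldots$
\end{remark}

\section{Inverse system and truncation}\label{sec:trunc}

\begin{notation}
Fix $h\geqslant 0$, and let $\pi\colon R\to R_h$ be the substitution of zero for all $x_i^{(a)}$ with $a>h$.
We put $U_h=\pi\bigl((\IA)^\perp\bigr)$.
\end{notation}

By Theorem~\ref{thm:main}, the polynomials $\pi\Wr(S)$ span $U_h$.
They vanish unless $S\subset\bx^{(\leqslant h)}$, so $U_h$ is finite-dimensional.
The next statement is standard duality (compare~\cite[Section~5]{AP}).

\begin{proposition}\label{prop:dual}
We have $\dim R_h/(\IA\cap R_h)=\dim U_h$.
\end{proposition}

\begin{proof}
Grade $R$ by giving $y_m$ degree $m$.
The generators~\eqref{eq:gens} are homogeneous.
The graded components of $R$ are finite-dimensional and mutually orthogonal, and the pairing is nondegenerate on each of them.
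Taking orthogonal complements twice in each component, we see that $f\in\IA$ if and only if $(f\mid P)=0$ for all $P\in(\IA)^\perp$.

For $f\in R_h$ we have $(f\mid P)=(f\mid\pi P)$.
So $\IA\cap R_h$ is the kernel of the map $R_h\to U_h^*$ given by $f\mapsto(f\mid\cdot\,)$.
This map is surjective, because $U_h$ is finite-dimensional and no nonzero element of $U_h$ is orthogonal to all of $R_h$.
\end{proof}

\section{Poincar\'e-type series by counting Wronskians}\label{sec:series}

It remains to find a basis of $U_h$. Throughout this section, $N=h+1$.

\begin{definition}
A tuple $T=(x_{i_1}^{(a_1)},\ldots,x_{i_d}^{(a_d)})$, possibly empty, is \emph{reduced} if
\begin{enumerate}
\item[(a)] $i_1\leqslant\dots\leqslant i_d$, and $a_r>a_{r+1}$ whenever $i_r=i_{r+1}$;
\item[(b)] $a_r\leqslant N-r$ for every $r$.
\end{enumerate}
\end{definition}

Condition (a) fixes an order of the columns, and (b) says that $\pi$ kills no diagonal entry of the Wronskian matrix.
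These tuples are the counterpart, in our setting, of Reinhart's linearly independent family of differentially homogeneous polynomials~\cite{Reinhart}.
The corresponding spanning property is due to Etesse~\cite[Section~2.1 and Appendix~A]{Etesse}.
We prove directly what we need.

\begin{lemma}\label{lem:count}
There are $(n+1)^N$ reduced tuples.
\end{lemma}

\begin{proof}
Consider the reduced tuples with exactly $d_i$ entries of the form $x_i^{(a)}$ for each $i$.
By (a), condition (b) needs to be checked only for the first of these $d_i$ entries.
So their orders form an arbitrary $d_i$-element set of nonnegative integers smaller than $N-d_1-\dots-d_{i-1}$.
By the multinomial theorem, the total number is
\[
\sum_{d_1+\dots+d_n\leqslant N}\ \prod_{i=1}^n\binom{N-d_1-\dots-d_{i-1}}{d_i}=(n+1)^N.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:span}
The polynomials $\pi\Wr(T)$ with $T$ reduced span $U_h$.
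\end{lemma}

\begin{proof}
If a Wronskian matrix has more than $N$ rows, then $\pi$ kills its last row.
So we fix $1\leqslant d\leqslant N$ and $i_1\leqslant\dots\leqslant i_d$, and define a linear map
\[
L\colon k[\xi_1,\ldots,\xi_d]\to R_h,\qquad
\xi_1^{a_1}\cdots\xi_d^{a_d}\mapsto\pi\bigl(x_{i_1}^{(a_1)}\cdots x_{i_d}^{(a_d)}\bigr).
\]
It vanishes on the ideal $J=\langle\xi_1^N,\ldots,\xi_d^N\rangle$.
Let $\Delta_r=\det(\xi_c^{p-1})_{1\leqslant p,c\leqslant r}$ be the Vandermonde determinant, with $\Delta_0=1$.
Expanding the determinants gives
\begin{equation}\label{eq:symbol}
L(\xi_1^{a_1}\cdots\xi_d^{a_d}\Delta_d)=\pi\Wr\bigl(x_{i_1}^{(a_1)},\ldots,x_{i_d}^{(a_d)}\bigr).
\end{equation}

For $1\leqslant r\leqslant d$, let $A_r\in J$ be the determinant obtained from $\Delta_r$ by changing the last row to $(\xi_1^N,\ldots,\xi_r^N)$.
It is alternating in $\xi_1,\ldots,\xi_r$, so $q_r=A_r/\Delta_r$ lies in $k[\xi_1,\ldots,\xi_r]$.
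As polynomials in $\xi_r$, the determinants $A_r$ and $\Delta_r$ have degrees $N$ and $r-1$ and the same leading coefficient $\Delta_{r-1}$.
Hence $q_r$ is monic of degree $N-r+1$ in $\xi_r$.
(It is the classical complete symmetric polynomial of this degree.)
Since $\Delta_r$ divides $\Delta_d$, we also have $q_r\Delta_d\in J$.

Now divide $\xi_1^{a_1}\cdots\xi_d^{a_d}$ with remainder by $q_d,q_{d-1},\ldots,q_1$ in turn, treating $q_r$ as a polynomial in $\xi_r$.
Division by $q_r$ does not raise the degrees in $\xi_{r+1},\ldots,\xi_d$, so the final remainder has degree at most $N-r$ in $\xi_r$ for each $r$.
Replacing the monomial by this remainder does not change the left-hand side of~\eqref{eq:symbol}.
Thus the right-hand side is a linear combination of polynomials $\pi\Wr(T)$, where $T$ has the same $i_1,\ldots,i_d$ and satisfies (b).

Finally, if $i_r=i_{r+1}$ and $a_r<a_{r+1}$ in such a tuple, then exchanging these two entries preserves (b) and changes only the sign of the Wronskian.
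After finitely many exchanges, either the tuple is reduced, or it has two equal entries and its Wronskian is zero.
\end{proof}

\begin{lemma}\label{lem:indep}
The polynomials $\pi\Wr(T)$ with $T$ reduced are linearly independent.
\end{lemma}

\begin{proof}
Give $x_i^{(a)}$ the weight $(iN-a)^2$, and give a monomial the sum of the weights of its factors.
For a reduced tuple $T$, the numbers $\lambda_c=i_cN-a_c$ increase strictly with $c$, by (a) and because $0\leqslant a_c<N$.
The terms of $\Wr(T)$ are $\pm\prod_c x_{i_c}^{(a_c+p_c)}$, where $(p_1,\ldots,p_d)$ is a permutation of $(0,\ldots,d-1)$.
Such a term has weight
\[
\sum_c(\lambda_c-p_c)^2=\sum_c\bigl(\lambda_c^2+(c-1)^2\bigr)-2\sum_c\lambda_cp_c.
\]
If $p_c>p_{c+1}$, then exchanging them lowers the weight.
So the diagonal term $M_T=\prod_c x_{i_c}^{(a_c+c-1)}$ is strictly lighter than all the others.
By (b), it survives in $\pi\Wr(T)$.

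The monomial $M_T$ determines $T$.
Indeed, by (a), sorting its factors $x_i^{(a)}$ by increasing $i$, and for equal $i$ by nonincreasing $a$, lists the diagonal entries in order.
Given a nontrivial linear combination of the $\pi\Wr(T)$, choose $T$ with nonzero coefficient for which $M_T$ has the least weight.
Then $M_T$ occurs in no other summand, so the combination is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By Lemmas~\ref{lem:count}, \ref{lem:span}, and~\ref{lem:indep}, the space $U_h$ has a basis with $(n+1)^{h+1}$ elements.
Proposition~\ref{prop:dual} gives the result.
\end{proof}

\end{document}
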